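# Homoclinic bouquets and the classification of integrable and chaotic standing waves of the coupled nonlinear Schrödinger equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The real standing waves of two coupled focusing cubic Schrödinger equations are governed by a quartic Hamiltonian with a saddle at the origin. We prove that this system has horseshoes on energy levels arbitrarily close to that of the saddle, unless it is decoupled or is one of the classical integrable cases 1:2:1, 1:6:1, 1:6:8 and 1:12:16. The result covers all positive self-interaction coefficients, all real couplings and all positive frequencies. It rests on a general criterion for chaos near a symmetric bouquet of homoclinic loops, which needs neither transversality nor non-resonance.

*Keywords:* homoclinic bouquet, topological entropy, integrability, coupled Schrödinger equations.

## 1. Introduction

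### 1.1. Background

In a Hamiltonian system, one transverse homoclinic loop to a saddle-focus already forces chaos [Dev]. A saddle with real eigenvalues is more delicate. Finitely many generic loops create no further recurrence in the level of the saddle, although suitable collections of them create horseshoes on nearby levels [TS, Tur]. Variational criteria, under non-degeneracy and geometric conditions on the loops, were found in [BB, BR].

Symmetric systems have non-generic loops, and these can possess their own stable and unstable manifolds. This was shown by Shilnikov and Turaev [ST], by Bakrani, Lamb and Turaev [BLT], and recently by Bakrani [Ba2]; see [Ba1] for nearby levels. A transverse intersection of these manifolds, called a super-homoclinic orbit, produces infinitely many multi-pulse loops. A motivating example is the system of coupled nonlinear Schrödinger equations (CNLSE), for which such an intersection is conjectured in [BLT].

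Behind this work lies a basic question: for which parameters are the standing waves of the CNLSE complicated? Their Hamiltonian is of quartic Hénon–Heiles type. Four coupled integrable cases are classical [Hie], and they are the ones that pass the Painlevé test [CMV]. Differential Galois theory gives obstructions to meromorphic integrals in the complex domain [MP, AAS], but it does not produce chaos in the real phase space.

This paper answers the question completely: outside the classical cases there are always horseshoes.

### 1.2. Problem setting and results

Consider a real-analytic Hamiltonian
$$H=\tfrac12(\dot u^2+\dot v^2)+P(u,v).\tag{1.1}$$

*Assumption 1.* $P$ is even in each variable, and $P=-\frac12(u^2+\omega^2v^2)+O(u^4+v^4)$ with $\omega\ge1$.

The origin $O$ is then a saddle with exponents $\pm\lambda_1=\pm1$ and $\pm\lambda_2=\pm\omega$. We denote its invariant manifolds by $W^s$ and $W^u$. The flow commutes with the reflections $S_1$ of $(u,\dot u)$ and $S_2$ of $(v,\dot v)$. It is reversed by the map $R$ that changes the sign of both velocities.

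*Assumption 2.* The plane $\{v=\dot v=0\}$ contains a homoclinic loop $\Gamma_1$ with $u>0$, and the plane $\{u=\dot u=0\}$ contains a homoclinic loop $\Gamma_2$ with $v>0$.

The loops $\pm\Gamma_1,\pm\Gamma_2$ form the *bouquet*.

On a cross-section to a homoclinic orbit in $\{H=0\}$, the pieces of $W^u$ and $W^s$ that contain the orbit cut out two analytic arcs. The orbit is *isolated* if these arcs differ. It is *crossing* if, in addition, one arc passes from one side of the other to the opposite side.

Suppose both $\Gamma_i$ are isolated. The orbits of $W^u$ close to $\Gamma_1$, on one side of it, follow $\Gamma_1$, pass near $O$, and then follow $\Gamma_2$ (see Section 3.1). We call the loops *locked* if all these orbits then land on $W^s_{\rm loc}$.

**Definition.** The system is *chaotic* if, for all sufficiently small $h$ of at least one sign, the level $\{H=-h\}$ contains a compact invariant set of positive topological entropy.

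**Theorem A.** *Under Assumptions 1 and 2, if $\Gamma_1$ and $\Gamma_2$ are isolated and not locked, then the system is chaotic. In particular, it is chaotic whenever $O$ has at most countably many homoclinic orbits.*

### 1.3. Coupled nonlinear Schrödinger equations

Let $\alpha,\beta>0$ and $\mu\in\mathbb R$, and consider
$$i\Psi_t+\Psi_{xx}+2(\alpha|\Psi|^2+\mu|\Phi|^2)\Psi=0,\qquad i\Phi_t+\Phi_{xx}+2(\mu|\Psi|^2+\beta|\Phi|^2)\Phi=0 .$$
After rescaling and, if necessary, exchanging the components, a real standing wave with positive frequencies has the form $(e^{it}u(x),e^{i\omega^2t}v(x))$ with $\omega\ge1$. From now on the spatial variable is called $t$. The profiles satisfy
$$\ddot u=u-2(\alpha u^2+\mu v^2)u,\qquad \ddot v=\omega^2v-2(\mu u^2+\beta v^2)v.\tag{1.2}$$
This is (1.1) with $2P=-u^2-\omega^2v^2+\alpha u^4+2\mu u^2v^2+\beta v^4$. The loops are $u=\alpha^{-1/2}\operatorname{sech}t$ and $v=\omega\beta^{-1/2}\operatorname{sech}\omega t$.

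The classical integrable cases are listed below, with the integrals written for $\alpha=1$.

| Case | $\alpha:2\mu:\beta$ | $\omega$ | Second integral |
|---|---|---|---|
| I0 | $\mu=0$ | any | $\dot u^2-u^2+u^4$ |
| I1 | 1:2:1 | any | $(u\dot v-\dot uv)^2-(\omega^2-1)(\dot u^2-u^2+u^4+u^2v^2)$ |
| I2 | 1:6:1 | 1 | $\dot u\dot v-uv+2uv(u^2+v^2)$ |
| I3 | 1:6:8 | 2 | $(\dot u^2-u^2+u^4+2u^2v^2)^2+2u^2(u\dot v-2\dot uv)^2$ |
| I4 | 1:12:16 | 2 | $\dot u(u\dot v-\dot uv)-u^2v(1-2u^2-4v^2)$ |

The main result is the following.

**Theorem B.** *Let $\alpha,\beta>0$, $\mu\in\mathbb R$ and $\omega\ge1$. System (1.2) is chaotic if and only if its parameters belong to none of the cases I0–I4.*

We use two standard facts.

- If a smooth flow without equilibria on a 3-manifold has positive entropy on a compact invariant set, then it has a hyperbolic periodic orbit with a transverse homoclinic orbit [Kat, LY].
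- In the presence of such an orbit, every real-analytic integral is constant on the connected component containing it [Mos].

**Corollary.** *Outside I0–I4, system (1.2) has Smale horseshoes on an interval of energy levels adjacent to $H=0$. On each of these levels the number of periodic standing waves grows exponentially with the period, and there is no real-analytic integral independent of $H$.*

These results concern the levels next to that of the saddle. They do not decide the conjecture of [BLT] on super-homoclinic orbits inside $\{H=0\}$.

### 1.4. The methods and organization of the paper

Section 2 describes the passage near $O$ by Shilnikov's boundary value method.

Section 3 proves Theorem A. The entropy comes from the method of stretching along paths [KY, PZ], and topological crossing replaces transversality, as in [BW]. The itinerary $\Gamma_1\Gamma_2\Gamma_1$ is related to the three-pulse solitary waves of Champneys and Yang [CY].

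Section 4 treats the parameters of (1.2) that Theorem A leaves out. For locked loops we continue the passage near $O$ to complex times. This gives residue conditions of the kind used in [Zig, MRS], although no second integral is assumed. Non-isolated loops lead to the integrable cases and to one further curve of parameters. On that curve $W^u=W^s$, and chaos needs a separate proof.

The technical lemmas are proved in the appendices. The notation $f\asymp g$ means that $f/g$ stays between two positive constants.

## 2. Analysis near the equilibrium state $O$

### 2.1. Choice of coordinates

Fix an integer $r\ge2\omega+2$.

**Lemma 2.1.** *Near $O$ there are real-analytic symplectic coordinates $(\xi,\eta)\in\mathbb R^2\times\mathbb R^2$, with $u=(\xi_1+\eta_1)/\sqrt2$ and $v=(\xi_2+\eta_2)/\sqrt{2\omega}$ up to cubic terms, such that $S_i$ changes the sign of $(\xi_i,\eta_i)$, $R$ exchanges $\xi$ and $\eta$, and*
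$$H=-h_1-h_2+K+O(|\xi|^r|\eta|^r),\qquad h_i=\lambda_i\xi_i\eta_i .\tag{2.1}$$
*Here $K$ is a finite sum of monomials $\xi^a\eta^b$ with $\lambda\cdot a=\lambda\cdot b$ and $|a|,|b|\ge2$.*

The equations are $\dot\xi=H_\eta$ and $\dot\eta=-H_\xi$. The flow is linear on $W^s_{\rm loc}=\{\eta=0\}$ and on $W^u_{\rm loc}=\{\xi=0\}$.

We use the maximum norm and a small box $\{|\xi|,|\eta|\le\delta\}$. Orbits enter it through $\Pi^s=\{|\xi|=\delta\}$ and leave it through $\Pi^u=\{|\eta|=\delta\}$. The *local map* from $\Pi^s\setminus W^s_{\rm loc}$ to $\Pi^u$ is continuous. The sets $\Lambda^{s,u}=\Pi^{s,u}\cap W^{s,u}_{\rm loc}$ are closed curves.

### 2.2. Trajectories near $O$

**Lemma 2.2.** *For large $T$ and $|\xi^0|,|\eta^1|\le2\delta$ there is a unique small solution with $\xi(0)=\xi^0$ and $\eta(T)=\eta^1$. Uniformly for $0\le t\le T$, as $T\to\infty$,*
$$|e^{\lambda_it}\xi_i(t)-\xi_i^0|+|e^{\lambda_i(T-t)}\eta_i(t)-\eta_i^1|=O(Te^{-T})\,(|\xi_i^0|+|\eta_i^1|),\tag{2.2}$$
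$$h_i(t)=\lambda_ie^{-\lambda_iT}\xi_i^0\eta_i^1(1+o(1))+O(Te^{-2\omega T}),\tag{2.3}$$
$$-H=h_1(1+o(1))+h_2(1+o(1))+O(e^{-2\omega T}).\tag{2.4}$$
*The solution and the estimates extend holomorphically to complex data, with $|\operatorname{Im}T|,|\operatorname{Im}t|\le10$ and $-1\le\operatorname{Re}t\le\operatorname{Re}T+1$.*

Both lemmas are proved in Appendix A.

Put $\xi*\eta=\xi_1\eta_1$ if $\omega>1$, and $\xi*\eta=\xi_1\eta_1+\xi_2\eta_2$ if $\omega=1$. On the level $H=-h$, Lemma 2.2 gives
$$h=e^{-T}\big(\xi^0*\eta^1+o(1)\big).\tag{2.5}$$
Estimate (2.2) also gives the following *exit rule* as $\eta(0)\to0$.

- If $\omega>1$ and $|\eta_1(0)|^\omega=o(|\eta_2(0)|)$, then $\eta^1\to(0,\delta\operatorname{sgn}\eta_2(0))$.
- If $\omega=1$, the angle between $\eta^1$ and $\eta(0)$ tends to zero.

### 2.3. Local maps and paths

Let $I\subset\Lambda^u$ be a closed arc. A path in $\Pi^u\cap\{H=-h\}$ *spans* $I$ if $|\xi|\le|h|^{1/2}$ on it, and its $\eta$-component stays in $I$ and joins the two ends of $I$. Put $\zeta=\xi_1\eta_2-\xi_2\eta_1$. Near $\Lambda^s$ this is a coordinate transverse to $W^s_{\rm loc}$ in $\{H=0\}$.

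**Lemma 2.3.** *Let $C\subset\Lambda^s$ and $I\subset\Lambda^u$ be closed arcs such that $\xi*\eta$ has the sign of $h$ on $C\times I$, and fix $\rho>0$. Consider a path in $\Pi^s\cap\{H=-h\}$, near $\Lambda^s$, with $\xi\in C$. Suppose that $\zeta$ takes both values $\pm|h|^{1/2}$ on it, or that $\omega>1$ and $\eta_2$ takes both values $\pm\rho|h|$. If $h$ is small, the local map carries a subpath onto a path that spans $I$ and satisfies $\xi_i=O(|h|^{\lambda_i})$.*

*Proof.* We have $h=\xi_1\eta_1+\omega\xi_2\eta_2+O(|\eta|^2)$. For $\omega>1$ this shows that the first hypothesis implies the second. Pass to a subpath on which $\eta_2$ (for $\omega>1$) or $\zeta$ (for $\omega=1$) stays between the two stated values and joins them. Then $\eta=O(h)$ or $\eta=O(|h|^{1/2})$ respectively, so $T\to\infty$ uniformly.

By the exit rule, the two ends leave the box near the two opposite points of $\Lambda^u$ at which $\xi*\eta=0$. By (2.5), all exit points lie within $o(1)$ of the half of $\Lambda^u$ on which $\xi*\eta$ has the sign of $h$. They therefore run over $I$. Over $I$ we have $e^{-T}\asymp|h|$, and (2.2) gives the bound on $\xi$. ∎

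## 3. Analysis near the homoclinic bouquet

### 3.1. Set-up and notations

Near $\Gamma_i$, the pair $(\xi_j,\eta_j)$ with $j\ne i$ gives coordinates on $\Pi^u$ and $\Pi^s$ in each level. The *global map* along $\Gamma_i$ is odd in these coordinates, and is analytic in them and in $h$. For $h=0$ it sends $(0,\varepsilon)\in\Lambda^u$ to a point $(\psi_i(\varepsilon),\varphi_i(\varepsilon))$. These points form a curve $\mathcal C_i\subset W^u$. The loop is isolated if $\varphi_i\not\equiv0$, and transverse if $\varphi_i'(0)\ne0$.

Near $\Gamma_2$ we write $(A,B)$ for $(\xi_1,\eta_1)$ on $\Pi^u$, and $(A',B')$ for its image on $\Pi^s$.

Let $\Gamma_1$ be isolated, and let $\varepsilon\to0$ from the side on which $\varphi_1>0$. By (2.5) with $h=0$, the corresponding orbits leave the box at points that tend to $\Gamma_2$. Call this curve of exit points $\gamma$. By (2.2), $A>0$ on $\gamma$. The loops are locked exactly when the analytic function $B'|_\gamma$ vanishes identically.

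Let $F$ denote the return map to $\Pi^u$.

**Lemma 3.1.** *On a level $H\ne0$, let $\mathcal K_0,\mathcal K_1\subset\Pi^u$ be disjoint compact sets on which some iterate $F^j$ and its return time are continuous. Let $\mathcal P$ be a non-empty class of paths. Suppose that every path in $\mathcal P$ has, for $i=0,1$, a subpath in $\mathcal K_i$ whose image under $F^j$ belongs to $\mathcal P$. Then the level contains a compact invariant set of positive entropy.*

*Proof.* Nested subpaths give an orbit with any prescribed itinerary in $\{0,1\}^{\mathbb N}$. Hence $F^j$, on the compact set of points that stay in $\mathcal K_0\cup\mathcal K_1$, factors onto the full shift. The return times are bounded, so the flow has positive entropy on the $\omega$-limit set of these points. ∎

### 3.2. Dynamics near a crossing orbit

For transverse orbits, the next statement follows from the theory of [TS, Tur].

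**Proposition 3.2.** *Let $\Gamma$ be a crossing homoclinic orbit that lies in neither invariant plane. If $\omega=1$, assume also that neither end of $\Gamma$ is tangent to a line $|u|=|v|$. Then the system is chaotic.*

*Proof.* Consider the finitely many images of $\Gamma$ under the group generated by $S_1$, $S_2$ and $R$. Take $\delta$ so small that each makes a single excursion from the box. Choose small disjoint arcs of $\Lambda^u$ around their exit points, and let $\mathcal P$ consist of the paths that span one of these arcs.

A path in $\mathcal P$ returns to $\Pi^s$ near a point $\xi^*\in\Lambda^s$ with $\xi_1^*\xi_2^*\ne0$. Since the orbit is crossing, $\zeta$ has opposite signs at the two ends of the path, and its values there stay away from zero as $h\to0$.

The four points $\eta=(\pm\xi_1^*,\pm\xi_2^*)$ are among the chosen exit points. For exactly two of them $\xi^**\eta$ has the sign of $h$. Lemma 2.3 gives a subpath leading to each of these two arcs, and Lemma 3.1 applies. ∎

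### 3.3. Proof of Theorem A

If $B'|_\gamma$ changes sign arbitrarily close to $\Gamma_2$, there is a crossing orbit whose ends are nearly tangent to the axes, and Proposition 3.2 applies. So, after shortening $\gamma$, we may assume that $B'|_\gamma$ has constant sign apart from countably many zeros.

Fix $\varepsilon_0>0$ much smaller than the range of $\varepsilon$ on $\gamma$. Let $I=\{\eta_1=\delta,\ |\eta_2|\le\varepsilon_0\}$, and let $\mathcal P$ be the class of paths that span $I$ or $S_1I$.

*Step 1: choice of the sign of $h$.* Use $z=(u,\dot u)$ as coordinates on the section $\{\dot v=0\}$ at the turning point of $\Gamma_2$. Identify this section, along the flow, with pieces of $\Pi^u$ and $\Pi^s$. Then $A,B,A',B'$ are odd functions of $z$, and reversibility gives
$$(A',B')(Rz)=(B,A)(z).\tag{3.1}$$
For $h=0$, the curves $\{A=0\}\subset W^u$ and $\{B'=0\}\subset W^s$ meet only at $0$, because $\Gamma_2$ is isolated.

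Choose a small round disc $\mathbb D$ centred at $0$ whose boundary contains no zero of $B'|_\gamma$. The circle $\partial\mathbb D$ meets $\{A=0\}$ at two points $q_\pm$, with $\pm B(q_\pm)>0$. The half-circle $\{A>0\}$ contains exactly one zero $w$ of $B'$, and $B'$ changes sign there.

Choose $s=\pm$ so that $B'(q_s)$ and $B'|_{\gamma\cap\partial\mathbb D}$ have opposite signs. Then the arc of this half-circle from $q_s$ to $w$ contains no point of $\gamma\cup S_1\gamma$. Also $Rw=\pm q_s$ by (3.1). We take $\operatorname{sgn}h=s$.

*Step 2: a test function.* Follow the orbit of $z\in\mathbb D$ through its next passage near $O$, to an exit point $(\xi,\eta)$.

- If $|\eta_2|\ge\varepsilon_0$, put $f(z)=\eta_2$.
- If $|\eta_2|\le\varepsilon_0$, continue along $\pm\Gamma_1$ to $\Pi^s$. Let $f(z)$ be the value of $\eta_2$ there, multiplied by $\operatorname{sgn}\varphi_1(\varepsilon_0)$.

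If $\mathbb D$ is small, the two definitions have the same sign and stay away from zero where $|\eta_2|=\varepsilon_0$. Truncate $f$ to $[-\rho,\rho]$ for a small $\rho$. It is then even in $z$, and continuous in $(z,h)$ off the curve $\{h=0,\ B'=0\}$.

We claim that $f(q_s)$ has sign $-s$ when $h=0$. If $f(z)=0$, the orbit of $z$ follows $\pm\Gamma_1$ into $W^s_{\rm loc}$, and so $Rz\in\gamma\cup S_1\gamma$. Hence $f\circ R$ has no zero on the arc $(q_s,w]$.

Let $z\to q_s$ along this arc. By (3.1), at $Rz$ the coordinate $A'$ has sign $s$ and $B'\to0^+$. Thus $h_1$ has sign $s$, and so $h_2$ and $\eta_2$ have sign $-s$. By the exit rule, $f(Rz)$ has sign $-s$ under either definition. Therefore $f(q_s)=f(Rw)$ has sign $-s$. After decreasing $\rho$, we have $f=-s\rho$ near $q_s$ for all small $h$.

On the other hand, let $\operatorname{sgn}h=s$ and $B'(z)=0$. At the entrance, $\eta_1=0$ and $\eta_2$ has sign $s$. The exit rule gives $f(z)=s\rho$.

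*Step 3: reaching $\mathbb D$.* Carry a path that spans $I$ along $\Gamma_1$ to $\Pi^s$. Follow its image from the end where $\eta_2>0$ to the first zero of $\eta_2$, and apply the local map.

As $h\to0$, the resulting path lies within $o(1)$ of $\gamma\cup\Lambda^u$. This follows from continuity where $\varepsilon$ is away from $0$, and from $T\to\infty$ where $\varepsilon\to0$. The path starts near a point of $\gamma$ outside $\mathbb D$ and ends near $\pm\Gamma_1$. Outside the interior of $\mathbb D$, the sets $\gamma$ and $\Lambda^u$ are a positive distance apart. So some subpath lies in $\mathbb D$ and joins a point near $\gamma\cap\partial\mathbb D$ to a point near $q_+$ or $q_-$.

At the latter point $T\to\infty$, hence $\varepsilon\to0$ and $\xi^0\to(\delta,0)$. By (2.5), $B$ has the sign of $h$ there. The point is therefore near $q_s$.

*Step 4: the return.* By Step 1, $B'$ vanishes somewhere on this subpath. By Step 2, $f$ takes both values $\pm\rho$ on it. Consequently a further subpath follows $\pm\Gamma_1$ and reaches $\Pi^s$ with $\eta_2$ running from $-\rho$ to $\rho$. Lemma 2.3 turns a part of it into a path of $\mathcal P$.

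The class $\mathcal P$ is invariant under $S_1$ and $S_2$. So every path in it has one subpath that returns to $\mathcal P$ by way of $\Gamma_2$, and another that returns by way of $-\Gamma_2$. Lemma 3.1 with $j=3$ completes the proof. ∎

### 3.4. Dynamics near a degenerate loop

Suppose $\Gamma_1$ is not transverse. Write its global map as $(\xi_2,\eta_2)\mapsto(\bar\xi_2,\bar\eta_2)$, and let $g$ be the coefficient of $h\eta_2$ in $\bar\eta_2$.

**Proposition 3.3.** *If $\omega>1$, $\Gamma_1$ is isolated but not transverse, and $g\ne0$, then the system is chaotic.*

*Proof.* Let $\varphi_1=L\varepsilon^{2k+1}+\dots$, with $L\ne0$ and $k\ge1$. Choose $h$ with $Lgh<0$, and put $\varepsilon_*=|gh/L|^{1/2k}$. Let $\mathcal P$ consist of the paths in $\Pi^u$, near $\pm\Gamma_1$, on which $\eta_2$ runs through $[-2\varepsilon_*,2\varepsilon_*]$ and $|\xi_2|\le|h|^{(1+\omega)/2}\varepsilon_*$. On such a path
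$$\bar\eta_2=L\eta_2^{2k+1}+gh\eta_2+o(h\varepsilon_*),\qquad\bar\xi_2=O(\varepsilon_*).$$
Take the two subpaths on which $\pm\eta_2$ runs through $[\varepsilon_*/2,2\varepsilon_*]$. At the two ends of each, $\bar\eta_2$ has opposite signs and $|\bar\eta_2|\asymp|h|\varepsilon_*$.

In the next passage, $|\eta_2^1|\le2\varepsilon_*$ implies $e^{-T}\asymp|h|$. By (2.2), both $\bar\eta_2$ and $\xi_2(T)$ are then $O(|h|^\omega\varepsilon_*)$. So at the ends $|\eta_2^1|>2\varepsilon_*$, and $\eta_2^1$ has the sign of $\bar\eta_2$. Each subpath therefore contains one whose image belongs to $\mathcal P$. Apply Lemma 3.1. ∎

## 4. Analysis of the coupled Schrödinger equations

### 4.1. The global maps

Assume $\mu\ne0$. When $\mu>0$ we rescale so that $\mu=1$. Attach to the two loops the numbers
$$(\kappa_1,N_1)=(\omega,2\mu/\alpha),\qquad(\kappa_2,N_2)=(1/\omega,2\mu/\beta),$$
and write $N_i=\ell_i(\ell_i+1)$ with $\operatorname{Re}\ell_i\ge-\frac12$.

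In the time $\lambda_it$, the variational equation normal to the plane of $\Gamma_i$ is
$$\ddot J=(\kappa^2-N\operatorname{sech}^2t)J.\tag{4.1}$$
Its solution tangent to $W^u$ is $J=e^{\kappa t}\,{}_2F_1\big(-\ell,\ell+1;1+\kappa;\frac{1+\tanh t}2\big)$. As $t\to+\infty$,
$$e^{-\kappa t}J\to d(\kappa)=\frac{\Gamma(1+\kappa)\Gamma(\kappa)}{\Gamma(1+\kappa+\ell)\Gamma(\kappa-\ell)} .$$
Thus the loop fails to be transverse exactly when $\ell-\kappa\in\{0,1,2,\dots\}$; compare [BY]. This requires $\mu>0$.

If $\ell>\kappa$, Sturm theory gives a compact interval inside which every non-zero real solution of (4.1) changes sign. If $\ell=\kappa$, the only solutions of constant sign are the multiples of $\operatorname{sech}^\kappa t$.

Let $\omega>1$. By (2.1), the linearized equations for $(\xi_1,\eta_1)$ along $\Gamma_2$ are diagonal in the box. The hypergeometric connection formula then gives, for $h=0$,
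$$(A',B')=(aA+bB,\ -bA+dB)+\text{cubic terms},\qquad b=\frac{\sin\pi\ell_2}{\sin\pi\kappa_2}.\tag{4.2}$$
Here $d$ and $a$ are positive multiples of $d(\kappa_2)$ and $d(-\kappa_2)$.

For $\mu=1$, rescaling brings (1.2) near either loop to the form
$$\ddot V=V-2V^3-2w^2V,\qquad\ddot w=\kappa^2w-NV^2w-2\chi w^3,$$
where $\chi=\beta$ at $\Gamma_1$ and $\chi=\alpha$ at $\Gamma_2$. On $W^u$ we expand $V=V_0+\varepsilon^2V_2+\dots$ and $w=\varepsilon J+\varepsilon^3w_3+\dots$, with $V_0=\operatorname{sech}t$. Then
$$\frac{d}{dt}(w_3\dot J-\dot w_3J)=2(NV_0V_2J^2+\chi J^4).\tag{4.3}$$
Define
$$G=\langle NV_0V_2J^2\rangle,\qquad M_0=\langle J^4\rangle .$$
The functional $\langle\cdot\rangle$ is specified in each of the next two lemmas, which are proved in Appendix B.

**Lemma 4.1.** *Let $\ell=\kappa+j$ with $j\ge0$ an integer, and let $\langle\cdot\rangle$ be the integral over $\mathbb R$. The cubic coefficient of $\varphi_i$ is a non-zero multiple of $\chi-\chi_j(\kappa)$, where $\chi_j=-G/M_0$. Moreover:*

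1. *$\chi_0(\kappa)=2\kappa^2/(\kappa+1)$.*
2. *$\chi_1(1)=1/3$, and $\chi_j(1)<0$ for $j\ge2$.*
3. *If $\kappa\in\{4/3,2\}$ and $j\ge1$, then $\chi_j(\kappa)<\chi_0(\kappa)$, except that $\chi_1(2)=\chi_0(2)=8/3$.*
4. *For $\Gamma_1$ with $\omega>1$, the coefficient $g$ is a non-zero multiple of $N_1-3\omega^2$.*

**Lemma 4.2.** *Let $\ell$ be a positive integer, and let $\langle\cdot\rangle$ be the residue at $t=i\pi/2$. Then $J$ and $V_2$ are meromorphic at this point. Moreover, $G+\chi M_0\ne0$ in each of the following cases:*

1. *$\ell=1$, $\kappa\ne1$ and $\chi\ne1$;*
2. *$\kappa<1/2$ and $0<\chi\le1/3$.*

### 4.2. Strong coupling

**Proposition 4.3.** *If $\mu=1$, $\omega>1$, $\ell_1>\kappa_1$ and $\ell_2>\kappa_2$, then the system is chaotic.*

*Proof.* We first show that a zero-energy solution with $u,v>0$ for all large $t$ tends to $O$. Put $e_1=\dot u^2-u^2+\alpha u^4$ and $e_2=\dot v^2-\omega^2v^2+\beta v^4$. Then
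$$e_1+e_2=-2u^2v^2,\qquad\dot e_1=-4v^2u\dot u,\qquad\dot e_2=-4u^2v\dot v .$$
At a local minimum of $u$, the inequality $\ddot u\ge0$ gives $e_1<0<e_2$. At a local minimum of $v$ we get $e_2<0<e_1$.

If $v$ has infinitely many local minima, then $e_2<0$ after the first of them, because $e_2$ and $v$ vary in opposite directions. In that case $u$ has no later minimum. So one component is eventually monotone; say $u$, the other case being symmetric.

A positive limit of $u$ would give a zero-energy equilibrium other than $O$, and there is none. So $u$ decreases to $0$, and $e_1$ increases to $0$. Then $v$ has no further minimum and is eventually monotone too. Hence the solution tends to $O$.

Now parametrize the quarter $\{\eta_1,\eta_2>0\}$ of $\Lambda^u$ by $y\in(0,1)$, from $\Gamma_1$ to $\Gamma_2$. Zeros of $u$ and $v$ are simple, and at zero energy they are never simultaneous. So "$u$ vanishes first" and "$v$ vanishes first" are open conditions on $y$. Since $\ell_i>\kappa_i$, the former holds near $y=1$ and the latter near $y=0$.

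Let $y_0$ be the infimum of those $y$ for which $u$ vanishes first. Neither component vanishes on the orbit of $y_0$, so this orbit is homoclinic. Consider a nearby orbit that enters the box with $\eta_2\ne0$. By (2.5) it leaves near $\pm\Gamma_2$.

- If $\eta_2>0$, then $v$ stays positive during the passage and along $\Gamma_2$. So $u$ vanishes first, by the Sturm property.
- If $\eta_2<0$, then $h_1>0$ throughout the passage, by (2.3) and (2.4). So $\xi_1,\eta_1$ and $u$ stay positive while $v$ changes sign.

If $\eta_2=0$, neither component vanishes. By analyticity and the choice of $y_0$, the entrance value of $\eta_2$ is negative to the left of $y_0$ and positive to the right. The orbit is crossing, and Proposition 3.2 applies. ∎

### 4.3. Locked loops

**Proposition 4.4.** *If both loops are isolated and they are locked, then the system is chaotic or is in case I1.*

*Proof.* For every large $T$ there is a zero-energy passage of duration $T$ from $\mathcal C_1$ to $R\mathcal C_2$. Its boundary values are
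$$\xi(0)=(\delta,\psi_1(\varepsilon)),\quad\eta_2(0)=\varphi_1(\varepsilon),\qquad\eta(T)=(\psi_2(\tilde\varepsilon),\delta),\quad\xi_1(T)=\varphi_2(\tilde\varepsilon).\tag{4.4}$$

*Step 1: $\omega=1$ is impossible.* In this case the quartic part of $K$ is $\frac\mu4(\xi_1^2\eta_2^2+\xi_2^2\eta_1^2)$ plus a quadratic form in $(h_1,h_2)$. The zeros of the $\varphi_i$ have finite order, so $\varepsilon$ and $\tilde\varepsilon$ are exponentially small in $T$.

Each cubic term in $\dot\xi_1$ and $\dot\eta_2$ contains $\xi_2$ or $\eta_1$. Integrating with the help of (2.2), we find that $\xi_1(T)$ and $\eta_2(0)$ both equal $\delta e^{-T}+o(e^{-2T})$. By (4.4), $h_2(0)+h_1(T)$ is therefore a convergent Puiseux series in $e^{-T}$, up to $o(e^{-2T})$.

However, $h_1(T)+h_2(T)=O(e^{-2T})$ by (2.1), while
$$\dot h_2=\tfrac\mu2(\xi_1^2\eta_2^2-\xi_2^2\eta_1^2)+O(e^{-3T})=\tfrac\mu2\delta^4e^{-2T}(1+o(1)).$$
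The series would thus be asymptotic to $-\frac\mu2\delta^4Te^{-2T}$, which is impossible.

*Step 2: reduction to transverse loops.* Let $\omega>1$. Suppose $\ell_1=\omega+j$, where either $j=0$, or $j\ge1$ is an integer and $\omega<2$. Then $N_1<3\omega^2$ or $N_1>3\omega^2$ respectively, and Proposition 3.3 gives chaos.

Otherwise $\ell_1\ne\omega$, and either $\Gamma_1$ is transverse or $\omega\ge2$. Under either alternative, (2.3) gives $h_2=o(e^{-2T})$. Hence on $\gamma$ we have $AB=o(A^2)$, that is, $B=o(A)$. Since $B'=0$ there, (4.2) forces $b=0$.

So $\mu>0$ and $\ell_2$ is a positive integer. In particular $\ell_2>\kappa_2$, and $\Gamma_2$ is transverse. If $\ell_1>\omega$, Proposition 4.3 gives chaos. There remains the case $\ell_1<\omega$, in which both loops are transverse.

*Step 3: complex passage times.* By Lemma 2.2 and the implicit function theorem, (4.4) has a unique small solution $z_T(t)$ for each complex $T$ in a half-strip. It is holomorphic in $T$, and
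$$\varepsilon\sim\delta e^{-\omega T}/\varphi_1'(0),\qquad\tilde\varepsilon\sim\delta e^{-T}/\varphi_2'(0).$$
Its energy vanishes for real $T$, and hence identically. So it always joins the complexified curves $\mathcal C_1$ and $R\mathcal C_2$.

For large real $T$, Rouché's theorem gives $T'=T-i\pi+o(1)$ with $\tilde\varepsilon(T')=-\tilde\varepsilon(T)$. Then $z_T(T)=S_1z_{T'}(T')$, and therefore $z_T(T-T')=S_1z_{T'}(0)\in S_1\mathcal C_1$. By analyticity, the flow over times close to $i\pi$ carries the germ $\mathcal C_1$ to $S_1\mathcal C_1$.

Now choose $T'$ with $\varepsilon(T')=-\varepsilon(T)$ instead, and apply $R$. This shows that the flow over times close to $i\pi/\omega$ carries $\mathcal C_2$ to $S_2\mathcal C_2$.

*Step 4: monodromy.* Work near either loop, in its rescaled time. Continue the orbits of $W^u_{\rm loc}$ around the rectangle $[-t_0,t_0]+i[0,\pi]$, whose vertical sides correspond to $\Pi^u$ and $\Pi^s$. The rectangle encloses the single pole $i\pi/2$ of $V_0$.

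The bottom side leads to $\mathcal C_i$, the right side to $S_i\mathcal C_i$, and the top side back into $W^u_{\rm loc}$. So the continuation acts on this family of orbits by a substitution $(t,\varepsilon)\mapsto(t+\tau(\varepsilon),\hat\varepsilon(\varepsilon))$. Here $\tau$ is even, $\tau(0)=0$, and $\hat\varepsilon$ is odd.

At first order, $J$ is multiplied by $\hat\varepsilon'(0)$. On both sides of the pole $e^{-\kappa t}J\to d(\kappa)\ne0$ as $\operatorname{Re}t\to+\infty$, so this factor equals $1$. Thus $J$ is single-valued at the pole. Its exponents there are $-\ell$ and $\ell+1$, and hence $\ell$ is an integer.

By Lemma 4.2, $V_2$ is single-valued as well, so $\tau=O(\varepsilon^4)$. Consequently $w_3$ changes only by a multiple of $J$. The Wronskian in (4.3) is then single-valued, which gives $G+\chi M_0=0$.

These conclusions hold at both loops. If $\ell_1\ge2$, then $\omega>2$ and $\alpha\le1/3$, contrary to Lemma 4.2(2) at $\Gamma_2$. So $\ell_1=1$, which means $\alpha=1$. Lemma 4.2(1) at $\Gamma_1$ then gives $\beta=1$. ∎

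### 4.4. Non-isolated loops

**Proposition 4.5.** *If one of the loops is not isolated, then the parameters are in case I1, I2 or I4, or else*
$$\omega>1,\qquad\mu=1,\qquad\alpha=\frac2{\omega(\omega+1)},\qquad\beta=\frac{2\omega^2}{\omega+1}.\tag{4.5}$$

*Proof.* The loop is not transverse, so $\mu=1$. If $\omega=1$, we may assume the loop is $\Gamma_1$. Then $\ell_1=1+j$ and $\beta=\chi_j(1)$, and Lemma 4.1 leaves only I1 and I2.

Let $\omega>1$, and put $\kappa=1/\omega$. The exit points of non-isolated homoclinic orbits form an open subset of $\Lambda^u$. Let $\mathcal O$ be its component containing our loop. Homoclinic orbits are critical points of the action, so the action $\int(\dot u^2+\dot v^2)\,dt$ is constant on $\mathcal O$.

Suppose $\mathcal O$ has an endpoint, and take orbits of $\mathcal O$ that tend to it. The action bounds the time they spend outside any neighbourhood of $O$. So a subsequence converges to a finite chain of homoclinic *links*, separated by passages with $T\to\infty$. This chain has three properties.

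- The total action of the links is at most the action on $\mathcal O$.
- There are at least two links. Otherwise analyticity would put the endpoint in $\mathcal O$.
- Of any two consecutive links, at least one is $\pm\Gamma_2$. This follows from (2.5).

If our loop is $\Gamma_2$, these properties are incompatible, and so $\mathcal O=\Lambda^u$. In every case, then, $\mathcal O$ contains the exit point of $\Gamma_1$. Zeros of $u$ are simple, so $u>0$ on all orbits in $\mathcal O\cap\{\eta_1>0\}$.

If $\mathcal O=\Lambda^u$, the solution $J$ at $\Gamma_2$ is bounded and positive. So $\ell_2=\kappa$ and $\alpha=\chi_0(\kappa)$, which is (4.5).

Otherwise there is a chain, approximated by orbits with $u>0$. It contains $\pm\Gamma_2$, so $\ell_2\le\kappa$ by the Sturm property. Equivalently, $\beta\ge\chi_0(\omega)$. Since $\Gamma_1$ is not isolated, we also have $\ell_1=\omega+j$ and $\beta=\chi_j(\omega)$ for some $j$. For $\omega\in\{4/3,2\}$, Lemma 4.1(3) now gives (4.5) or I4.

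Assume finally that $\omega\notin\{4/3,2\}$ and that (4.5) fails. By the action bound, no link is $\pm\Gamma_1$. So in each passage $\xi_2^0\eta_2^1$ stays away from zero, and (2.3)–(2.4) give $|h_1|\asymp e^{-\omega T}$. It follows that $h_1$ is constant during the passage up to a factor $1+o(1)$, that it has the sign of $\xi_1^0\eta_1^1$, and that
$$|h_1|^{1-\kappa}\asymp|\xi_1^0\eta_1^1|.\tag{4.6}$$
Before and after a link $\pm\Gamma_2$, the values of $h_1$ are $h^-=AB$ and $h^+=A'B'$.

*Case $\ell_2<\kappa$.* Here $bd\ne0$, and also $a\ne0$ if $\omega>2$. At the first link of type $\pm\Gamma_2$, either $A=0$, or $|B|\asymp|A|^{\omega-1}$ by (4.6). Thus $A=o(B)$, or else $\omega>2$ and $B=o(A)$.

By (4.2), $|A'|\asymp|B'|=:\epsilon$, where $0<\epsilon\to0$. So another passage follows, and (4.6) gives $|\eta_1^1|\asymp\epsilon^{1-2\kappa}$. For $\omega<2$ this is unbounded, which is absurd. For $\omega>2$ the next link is again $\pm\Gamma_2$, with $|B|\asymp\epsilon^{1-2\kappa}$ and $|A|\asymp\epsilon^{1+2\kappa}=o(B)$. The argument repeats forever, although the chain is finite.

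*Case $\ell_2=\kappa$.* Here $b=1$ and $d=0$. The cubic coefficient $L$ of $\varphi_2$ is non-zero, because (4.5) fails. At each link $\pm\Gamma_2$, the normalized component $u$ tends to a non-negative solution of (4.1). Therefore $B>0$ and $A=o(B)$, and
$$A'\sim B,\qquad h^++h^-(1+o(1))=LB^4(1+o(1)).$$
Since $h^\pm\ge0$, we obtain $\max(h^-,h^+)\asymp B^4$.

Take the passage with the largest $h_1$. It adjoins one or two links $\pm\Gamma_2$, so (4.6) reads $h_1^{1-\kappa}\asymp h_1^{1/4}$ or $h_1^{1-\kappa}\asymp h_1^{1/2}$. Hence $\omega=4/3$ or $\omega=2$, a contradiction. ∎

### 4.5. The family with coinciding invariant manifolds

For $\omega=2$, the parameters (4.5) are those of case I3.

**Proposition 4.6.** *If (4.5) holds and $\omega\ne2$, then the system is chaotic.*

*Proof.* Put $\kappa=1/\omega$. Substitution shows that the relations
$$v=\mathrm{const}\cdot u^\omega,\qquad\dot u^2=u^2\Big(1-\alpha u^2-\frac{2v^2}{\omega+1}\Big)$$
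define homoclinic solutions of (1.2), which we take to be even in $t$. Together with their symmetric images and the bouquet, they fill $W^u$. So $W^u=W^s$.

Label the positive ones by $c=\eta_2/\eta_1^\omega$, or by $\theta=\alpha\max u^2\in(0,1)$. Then $c^2=\mathrm{const}\cdot(1-\theta)\theta^{-\omega}$. In the box, $\eta_1=Xe^t$ on departure and $\xi_1=Xe^{-t}$ on return. A quadrature gives
$$\log X=\mathrm{const}+\tfrac12\log\theta+\frac1{2\omega}\int_0^1(D^{-1/2}-1)\frac{dy}y,\qquad D=1-\theta y^\kappa-(1-\theta)y.$$
Define $m(c)=-\omega\,d\log X/d\log c$. With $\mathcal J=\frac12\int_0^1(y^{\kappa-1}-1)D^{-3/2}dy$, we have
$$m=\frac{(1-\theta)(\omega+\theta\mathcal J)}{\theta+\omega(1-\theta)},\qquad1-m=\frac{\theta\,(1-(1-\theta)\mathcal J)}{\theta+\omega(1-\theta)}.$$
The function $\mathcal J$ is positive and continuous for $0\le\theta\le1$. It decreases strictly in $\kappa$, and equals $2/(2-\theta)$ at $\kappa=1/2$. Hence $m>0$ for all $\omega>1$, and for $\omega<2$
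$$0<m<1,\qquad m\asymp c^2\ \ (c\to0),\qquad1-m\asymp c^{-2\kappa}\ \ (c\to\infty).\tag{4.7}$$

Let an orbit in $\{H=-h\}$ follow the loop $c$ at distance $O(h)$. Denote by $h_i^-$ and $h_i^+$ the values of $h_i$ before and after the excursion. The symplectic product of a variation with the derivative of the loop in $c$ is conserved. Evaluating it at the two ends gives
$$(h_1^-+h_1^+)\,\partial_c\log X+\kappa\,(h_2^-+h_2^+)\,\partial_c\log(cX^\omega)=o(h).$$
Since $h_1+h_2=h+o(h)$ at both ends,
$$h_2^-+h_2^+=2h\,m(c)+o(h).\tag{4.8}$$

Fix a large $c_1$, and let $I\subset\{\eta_1>0\}$ be the arc $|c|\le c_1$. Fix $\vartheta>0$ with $1+\vartheta<\omega$ if $\omega<2$, and $1+\vartheta<\omega/2$ if $\omega>2$. Let $\mathcal P$ consist of the paths that span $I$ or $S_1I$ and satisfy $|\xi_2|\le|h|^{1+\vartheta}$. On such paths $h_2^-=o(h)$.

As in the proof of Theorem A, it suffices to show that a path of $\mathcal P$ spanning $I$ has a subpath that returns to $\mathcal P$ by way of $\Gamma_2$. In (4.2) we now have $b=1$ and $d=0$.

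*Case $\omega>2$.* Here $a\ne0$, and we take $ah<0$. After the first excursion, $\eta=O(h)$ on the whole path. By (4.8), $\eta_2$ has opposite signs at the two ends, and $|\eta_2|\asymp|h|$ there.

At the end where $\eta_2>0$, the next passage has $e^{-T}\asymp|h|^\kappa$. At the first zero of $\eta_2$ it has $e^{-T}\asymp|h|$. Fix a large $k_0$. Between these points there is a subpath on which $\delta e^{-T}|h|^{-1/2}$ runs through $[1/k_0,k_0]$. On it $h_2=o(h)$, so the exit is near $\Gamma_2$, with $A\sim\delta e^{-T}$ and $AB\sim h$.

After the excursion along $\Gamma_2$, relations (4.2) and (2.4) give
$$\eta_1\sim-A,\qquad h_2=2h+aA^2+o(h).$$
At the two ends, $\eta_2$ has opposite signs and $|\eta_2|\asymp|h|\gg|\eta_1|^\omega$. By the exit rule, a subpath is carried onto a path spanning $S_1I$. On it $e^{-T}\asymp|h|^{1/2}$, so $\xi_2=O(|h|^{\omega/2})$. This path belongs to $\mathcal P$.

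*Case $1<\omega<2$.* Take $h>0$ and a subpath on which $c$ runs through $[1/c_1,c_1]$. Write $m=m(c)$. After the first excursion, $h_2=2hm+o(h)$ and $h_1=h(1-2m)+o(h)$. The orbit then leaves the box near $\Gamma_2$, with
$$A^\omega\sim\frac{2hm}{\omega\delta c},\qquad B=O(h^{1-\kappa}).$$
Since $W^u=W^s$, the function $B'$ vanishes when $A=h=0$. Hence $B'=-A(1+o(1))+O(hB)\sim-A$. Also $A^2=o(h)$. So the excursion along $\Gamma_2$ reverses the sign of $h_1$ up to $o(h)$, and afterwards $h_2=2h(1-m)+o(h)$.

The next passage preserves $\eta_2/|\eta_1|^\omega$ up to a factor $1+o(1)$. The orbit therefore follows the $S_1$-image of the loop with label $c'+o(1)$, where
$$c'=c\,\frac{1-m(c)}{m(c)} .$$
By (4.8), it returns to $\Pi^s$ with
$$h_2=2h\big(m(c)+m(c')-1\big)+o(h).$$
We find the sign of the bracket from (4.7), using $1/2<\kappa<1$.

- As $c\to0$, we have $c'\asymp1/c$ and $1-m(c')\asymp c^{2\kappa}\gg m(c)$. The bracket is negative.
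- As $c\to\infty$, we have $c'\asymp c^{1-2\kappa}$ and $m(c')\asymp c^{2-4\kappa}\gg1-m(c)$. The bracket is positive.

For large $c_1$, Lemma 2.3 therefore returns a subpath to $\mathcal P$. ∎

### 4.6. Proof of Theorem B

In cases I0–I4, the integral in the table is non-constant on every component of a regular level. Indeed, it is non-constant on the circle of velocities over a generic point $(u,v)$. By the two facts quoted in Section 1.3, such a level has zero entropy.

Now let the parameters lie outside I0–I4. If both loops are isolated, the system is chaotic by Theorem A or by Proposition 4.4. If one loop is not isolated, Proposition 4.5 gives (4.5) with $\omega\ne2$, and Proposition 4.6 applies. ∎

## Appendix A. Proofs of Lemmas 2.1 and 2.2

*Proof of Lemma 2.1.* Every step below respects $S_1$, $S_2$ and $R$. First straighten $W^s_{\rm loc}$ and $W^u_{\rm loc}$. Restore the symplectic form by Moser's homotopy with the radial primitive. Both planes are Lagrangian, so the homotopy preserves them.

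On $W^s_{\rm loc}$ the only possible resonant term is $\xi_1^\omega\partial_{\xi_2}$, and $S_2$ forbids it. By the Poincaré–Dulac theorem, the flow there is linearized by an analytic map $\phi$. Let $X_s$ generate the isotopy $s^{-1}\phi(s\xi)$. The Hamiltonian $\eta\cdot X_s(\xi)-\xi\cdot X_s(\eta)$ generates a change of coordinates that linearizes the flow on both planes. After this change, $H=-h_1-h_2+O(|\xi|^2|\eta|^2)$.

For $j=2,\dots,r-1$ in turn, remove the non-resonant monomials with $\min(|a|,|b|)=j$ by one Lie transformation. For fixed $j$, the non-zero divisors $\lambda\cdot(a-b)$ are bounded away from zero, so the generating function is analytic. All new terms have $\min(|a|,|b|)>j$. ∎

*Proof of Lemma 2.2.* In a monomial of $K$, each $a_i-b_i$ is even. So the monomial is either a function of $(h_1,h_2)$ or satisfies $\lambda\cdot a\ge2\omega$. Put $\hat\xi_i=e^{\lambda_it}\xi_i$ and $\hat\eta_i=e^{\lambda_i(T-t)}\eta_i$. On a fixed complex polydisc,
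$$\frac{d\hat\xi_i}{dt}=O(e^{-T})\hat\xi_i+O(e^{(\lambda_i-2\omega)T}),\qquad\frac{d\hat\eta_i}{dt}=O(e^{-T})\hat\eta_i+O(e^{(\lambda_i-2\omega)T}).$$
The right-hand sides and their derivatives in $(\hat\xi,\hat\eta)$ are $O(e^{-T})$. The integral equations of the boundary value problem therefore define a contraction on the stated complex domain. Its fixed point is holomorphic and satisfies
$$\hat\xi_i=\xi_i^0\big(1+O(Te^{-T})\big)+O(Te^{(\lambda_i-2\omega)T}),$$
and similarly for $\hat\eta_i$. This gives (2.3), and (2.4) follows from (2.1).

By symmetry, the errors are odd in $(\xi_i^0,\eta_i^1)$. The Cauchy estimates then give (2.2). Uniqueness among all small solutions is Shilnikov's theorem [SSTC, Theorem 2.9]. ∎

## Appendix B. Proofs of Lemmas 4.1 and 4.2

### B.1. Reduction to moments

Put $x=\tanh t$, $\sigma=V_0^2=1-x^2$, $U=\kappa^2-N\sigma$ and $\Theta=\dot J^2-UJ^2$. Then $\dot\Theta=2NV_0\dot V_0J^2$. The condition $H=0$ at order $\varepsilon^2$ reads
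$$\frac{d}{dt}\frac{V_2}{\dot V_0}=-\frac{\Theta}{N\dot V_0^2}.\tag{B.1}$$

Write $\equiv$ for equality up to a derivative. When $\langle\cdot\rangle$ is the integral, all primitives below decay at $\pm\infty$. Their apparent poles at $t=0$ cancel, because the first and last integrands are smooth.

From $\dot V_0^{-2}=\frac32+\frac{d}{dt}\big(\frac x{2\sigma}-\frac1x\big)$ and $\Theta\equiv-2UJ^2$ we obtain
$$\frac\Theta{\dot V_0^2}\equiv(N-3\kappa^2)J^2,\qquad\frac{\Theta^2}{\dot V_0^2}\equiv\tfrac32\Theta^2+2N(1-3\sigma)\Theta J^2.\tag{B.2}$$

For integer $\ell$, the function $J$ is $e^{\kappa t}$ times a polynomial in $x$. With $z=t-i\pi/2$, it has the form $z^{-\ell}f_1(z^2)+z^{\ell+1}f_2(z^2)$ with $f_1,f_2$ holomorphic. So $J^2$ has no residue at $z=0$, and $V_2$ is meromorphic there by (B.1) and (B.2).

For $\ell=\kappa+j$, the cubic coefficient of $\varphi_i$ is proportional to the coefficient of $e^{\kappa t}$ in $w_3$ at $+\infty$. Integrating (4.3) shows that it is a non-zero multiple of $G+\chi M_0$.

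To compute $g$, differentiate in $h$ both the planar solution and the normal variation that leaves the box with $\xi_2=0$. Call the derivatives $V_1$ and $J_1$. By (2.1), the Wronskian $J_1\dot J-\dot J_1J$ tends to $0$ at $-\infty$ and to a non-zero multiple of $g$ at $+\infty$. Its derivative is $2NV_0V_1J^2=\dot\Theta\,V_1/\dot V_0$. The energy relation makes the derivative of $V_1/\dot V_0$ a non-zero multiple of $\dot V_0^{-2}$. Integration by parts and (B.2) now give Lemma 4.1(4).

Put $Y=J^4$ and $M_k=\langle\sigma^kY\rangle$. By (B.1), $NV_0V_2J^2\equiv\Theta^2/(2N\dot V_0^2)$. We also have
$$12\,\Theta J^2=\ddot Y-16UY,\qquad\Theta^2\equiv\big(\tfrac83U^2-\tfrac5{12}\ddot U\big)Y,\qquad\ddot\sigma=4\sigma-6\sigma^2 .$$
The second relation comes from differentiating $\Theta J\dot J$. Substitution in (B.2) gives, for both functionals,
$$G=\Big(\frac{2\kappa^4}N-\frac{4\kappa^2}3\Big)M_0+Z,\qquad Z:=\frac{16N+3}{24}(2M_1-3M_2).\tag{B.3}$$

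### B.2. A recurrence in $\ell$

Fix $\kappa$, and let $p$ and $q$ be the solutions $J$ for $\ell=n$ and $\ell=n-1$. The number $n$ need not be an integer. With $\nu^2=n^2-\kappa^2\ne0$, normalize them by the Darboux relations
$$\dot p=-nxp-\nu q,\qquad\dot q=nxq+\nu p .$$
Let $P_k$ and $Q_k$ be their moments $M_k$, and let $Z_n$ and $Z_{n-1}$ be their values of $Z$. Put $X_k=\langle\sigma^kp^2q^2\rangle$ and $X=X_1$.

Applying $\langle\cdot\rangle$ to the derivatives of $\sigma^kp^3q$ and $x\sigma^kp^4$ gives
$$6\nu^2X_k=2\nu^2P_k-(n+k)\big[(4n+2k+1)P_{k+1}-(4n+2k)P_k\big].$$
The same holds with $(Q,-n)$ in place of $(P,n)$. The derivatives of $p^3q$, $pq^3$ and $xp^2q^2$ give the first identity below. The cases $k=0$ and $k=1$ then give the others:
$$\begin{aligned}
P_0&=Q_0-nX/\nu^2,\\
(4n+1)P_1&=(4n-1)Q_1-(2+4n^2/\nu^2)X,\\
\tfrac{12(n+1)}{4n+1}Z_n&=9\nu^2X-\big(2n(n+1)+3\nu^2\big)P_1,\\
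\tfrac{12(n-1)}{4n-1}Z_{n-1}&=9\nu^2X-\big(2n(n-1)+3\nu^2\big)Q_1 .
\end{aligned}\tag{B.4}$$
The last line determines $X$ from the data at $n-1$. The other lines then determine $(M_0,M_1,Z)$ at $n$.

Suppose that $n>\max(1,\kappa)$ and that $P_1,Q_1,X$ are convergent real integrals. Then $0<2X\le P_1+Q_1$, and the second line of (B.4) yields
$$Q_1\ge\frac{n+1}nX,\qquad Q_1-P_1\ge\frac{2X}n.\tag{B.5}$$
Eliminating $P_1$ from (B.4) and using the first of these inequalities, we get
$$\frac{12n(Z_n-Z_{n-1})}X\ge-\frac{6\nu^2(4n^2-2n+1)}{n^2-1}+4n^2+\frac{12n^3}{n+1}+\frac{8n^4}{\nu^2}.$$
The right side decreases in $\nu^2$. It is at least $2$ when $\nu^2=n^2-1$, and it equals $-18n^2/(n^2-1)$ when $\nu^2=n^2$. Therefore
$$Z_n>Z_{n-1}\quad\text{if }\kappa\ge1,\qquad Z_n-Z_{n-1}\ge-\frac{2X}n\quad\text{if }n\ge2.\tag{B.6}$$

### B.3. End of the proof of Lemma 4.1

Let $z_j=Z/M_0$ at $\ell=\kappa+j$. By (B.3),
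$$\chi_j=\frac{4\kappa^2}3-\frac{2\kappa^4}N-z_j .$$
For $j=0$ we have $J=\operatorname{sech}^\kappa t$, so $M_1/M_0=4\kappa/(4\kappa+1)$ and $z_0=-2\kappa^2/3$. This gives (1).

One step of (B.4) gives $M_1/M_0=4\kappa/(4\kappa+5)$ and $z_1=2\kappa(2-\kappa)/3$. One or two more steps give the last column of the following table.

| $\kappa$ | $\chi_0$ | $\chi_1$ | Further values |
|---|---|---|---|
| $1$ | $1$ | $1/3$ | $z_2=14/9$ |
| $4/3$ | $32/21$ | $304/315$ | $z_2>1.8$ |
| $2$ | $8/3$ | $8/3$ | $z_2=2048/933$, $\ z_3>3.9$ |

By (B.4) and (B.6), the positive number $M_0$ decreases with $j$, while $Z$ increases. So $z_j$ increases once it is positive. It follows that $\chi_j(1)<0$ and $\chi_j(4/3)<0.6$ for $j\ge2$. Also $\chi_2(2)<1.6$, and $\chi_j(2)<1.5$ for $j\ge3$. This proves (2) and (3). ∎

### B.4. End of the proof of Lemma 4.2

For $\ell=0$ we have $J=e^{\kappa t}$, so $M_0=0$ and $M_1\ne0$. At $n=1$, (B.4) gives $X=Q_1/3$. Put $k=\kappa^2$. Up to the common factor $M_1|_{\ell=0}/(3-3k)$, the values at $\ell=1$ are
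$$M_0=-1,\qquad M_1=\frac{3-7k}5,\qquad Z=1-\frac{4k}3+k^2 .$$
So $G=-M_0\ne0$. This proves (1), and also (2) for $\ell=1$.

Let $\kappa<1/2$, and multiply the functional by $2\pi i/(1-e^{4\pi i\kappa})$. Integration around the strip $0\le\operatorname{Im}t\le\pi$ shows that $P_1,Q_1,X$ are now convergent integrals over $\mathbb R$. Thus (B.5) and (B.6) apply, and $M_0<0$ for every $\ell\ge1$.

At $\ell=2$, the recurrence gives, up to a positive factor,
$$M_0=-27(2-k),\qquad M_1=12-35k+11k^2,\qquad Z=60-123k+54k^2-9k^3 .$$
Hence $Z+M_0/3-2M_1=18-44k+32k^2-9k^3$, which is positive for $k<1/4$.

In each further step this combination changes by at least $(-2-\frac23+4)X/n>0$. So $Z+M_0/3>0$ for all $\ell\ge2$. The first term of (B.3) is positive, since both of its factors are negative. Therefore $G+\chi M_0\ge Z+M_0/3>0$ for $0<\chi\le1/3$. ∎
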